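\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\title{Combining conditionally i.i.d.\ P-variables of convex tests:
the median needs no correction and is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U_1,\ldots,U_n$ be the P-variables from $n$ independent runs of a
randomized test on the same data. In general, their median must
essentially be doubled to be valid. We prove that no correction is needed,
at levels up to $\frac12$, if data and randomization are Gaussian and the
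acceptance regions are convex, whatever the dimensions and covariances. The
median is then uniformly most powerful among all valid monotone symmetric
rules that reject whenever all runs do. For every other order statistic we
determine the exact correction, by showing that equicorrelated one-sided
$z$-tests are least favourable.

The results carry over asymptotically to the usual Wald, likelihood ratio,
chi-square and Kolmogorov--Smirnov tests applied to one random member from
each of $m$ independent groups, with arbitrary dependence within groups. For
tests convex in a sum of bounded scores the error is $O(m^{-1/2}\log m)$,
uniformly in $n$. For convex tests, this answers three questions raised by
Mattner in 2010.
\end{abstract}

\section{Introduction and main results}
\subsection{The problem and a summary of its solution for convex tests}

Running a randomized test $n$ times on the same data produces P-variables
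$U_1,\ldots,U_n$ which are individually valid and, given the data, i.i.d.
What should one report? Mattner \cite{Mattner} met this question with data
coming in independent groups, where each run applies a test for i.i.d.\
observations to one randomly chosen member of every group. He found the
smallest increasing function $f_{n,k}$ for which $f_{n,k}(U_{k:n})$ is
always a P-variable, $U_{k:n}$ being the $k$-th smallest $U_i$. For large
$k$ it is close to $u\mapsto1\wedge\frac nku$, which leads to twice the
median. He left open how to choose $k$ on other than intuitive grounds,
whether summaries other than order statistics can compete, and whether
much better summaries exist in particular situations such as that of
grouped data.

We answer these questions for tests with convex acceptance regions. The
answers are exact for Gaussian data and randomization. They hold in the
limit for grouped data, with no assumption on the dependence within groups.
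In practical terms they are as follows.
\begin{itemize}
\item The factor $2$ can be dropped. Rejecting when more than half of the
runs reject at level $\alpha\le\frac12$ is a test of level $\alpha$.
\item Every other monotone symmetric rule that rejects when all runs reject
either has a smaller rejection region or is invalid.
\item Lower quantiles need a correction, but a much smaller one than
$\frac nk$. If $n$ is large, $\frac kn=\Phi(-s)$ and $U_{k:n}=\Phi(-z)$ with
$z>s\ge0$, then the combined P-value is about $\Phi(-\sqrt{z^2-s^2})$. For
$z$-tests, a suitable $k$ recovers the full power of the best test based on
all the data.
\end{itemize}

The factor $\frac nk$ for arbitrary dependence is due to R\"uger
\cite{Rueger} and is widely used through \cite{MMB}; see \cite{VWW} for the
admissible rules in that setting. Finite exchangeability does not help any
symmetric rule, although it permits asymmetric improvements
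\cite{ChoiKim,GWR}. Existing ways around the factor need more than the
P-values of a general test. Within-cluster resampling \cite{HSW,FPL}
averages estimates or $z$-scores assumed to be asymptotically normal, and
estimates the variance of the average. Guo and Shah \cite{GuoShah}
calibrate the summary by rerunning the procedure on subsamples of the data.
Chernozhukov et al.\ \cite{CDDF} use the undoubled median over sample splits
under a ``median concentration'' condition. For a one-sided $z$-test, the
validity of the median is elementary. Our point is that no convex test is
worse.

The main tool is Ehrhard's inequality \cite{Ehrhard}, which we apply twice,
to the randomization and then to the data. Its use to compare a convex
function with an affine one goes back at least to Kwapie\'n \cite{Kwapien},
who showed that the median of a convex function of a Gaussian vector is at
most its mean; see also \cite{PV}. We then use a chord argument of a
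classical type \cite{KN}, which is also combined with Ehrhard-type
inequalities in \cite{HTW}.

Two problems are not treated here. We do not describe all valid rules
without the requirement of rejecting when all runs reject. Nor do we cover
sample splitting with an unstable learning algorithm, for which the
acceptance region need not be convex.

\subsection{Notation}

``Increasing'' and ``decreasing'' are meant in the wide sense. A
\emph{P-variable} is a $[0,1]$-valued random variable $U$ with
$\PP(U\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$. Here $\PP$ is one fixed
null law; a composite hypothesis is handled law by law. We write $\Nor_d$
for the standard normal law on $\R^d$, $\Phi$ for the distribution function
of $\Nor_1$, and $\mathrm{B}_{n,p}$ for the binomial law, with counting
density $\mathrm{b}_{n,p}$. Throughout, $\xi,\eta,\eta_1,\eta_2,\ldots$ are
independent with law $\Nor_1$, and independent of everything else. For
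$1\le k\le n$, the $k$-th smallest of $u_1,\ldots,u_n$ is $u_{k:n}$. We put
\[
 k_n:=\lfloor n/2\rfloor+1 .
\]
Thus $U_{k_n:n}$ is the right sample median, and $U_{k_n:n}\le\alpha$ means
that more than half of the runs reject at level $\alpha$.

\subsection{Convex Gaussian models}\label{sub:models}

A \emph{convex Gaussian model} consists of independent finite-dimensional
Gaussian vectors $X,W_1,W_2,\ldots$, the $W_i$ being identically
distributed, and a Borel function $u$ with values in $[0,1]$, such that
\begin{itemize}
\item the acceptance regions $\{(x,w):u(x,w)>\alpha\}$ are convex, and
\item the $U_i:=u(X,W_i)$ are P-variables.
\end{itemize}
Here $X$ is the data and $W_i$ the randomization of the $i$-th run. Means,
dimensions and covariances are arbitrary. The typical case is a test
rejecting for large values of a convex function of $X+W_i$, such as a
positive semidefinite quadratic form, a maximum or a norm. The simplest
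instance is the \emph{$z$-model} with correlation $\rho\in[0,1]$,
\begin{equation}\label{eq:zmodel}
 U_i=\Phi\big(\sqrt{\rho}\,\xi+\sqrt{1-\rho}\,\eta_i\big).
\end{equation}

\subsection{The main results}

For $1\le k\le n$ and $\alpha\in[0,1]$, let
\begin{equation}\label{eq:g}
 g_{n,k}(\alpha):=\max_{\rho\in[0,1]}
 \PP\big(\sqrt{\rho}\,\xi+\sqrt{1-\rho}\,\eta_{k:n}\le\Phi^{-1}(\alpha)\big).
\end{equation}
This is the largest value of $\PP(U_{k:n}\le\alpha)$ in a $z$-model, and is
obtained by maximizing a one-dimensional integral over one parameter. All
proofs are in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:order}
For an increasing function $f:[0,1]\to[0,1]$, the following are equivalent:

(i) $f(U_{k:n})$ is a P-variable in every convex Gaussian model.

(ii) $f\ge g_{n,k}$.
\end{thm}

\begin{prop}\label{prop:g}
The function $g_{n,k}$ is a continuous increasing bijection of $[0,1]$.

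(a) If $k\ge\frac{n+1}2$, then $g_{n,k}(\alpha)=\alpha$ for all
$\alpha\in[0,\frac12]$.

(b) If $k<\frac{n+1}2$, then $g_{n,k}(\alpha)>\alpha$ for all
$\alpha\in{]0,1[}$.

(c) If $z>s\ge0$, $n\to\infty$ and $\frac kn\to\Phi(-s)$, then
\[
 g_{n,k}(\Phi(-z))\to\Phi\big(-\sqrt{z^2-s^2}\big).
\]
\end{prop}

As $z\to\infty$, the limit in (c) divided by $\Phi(-z)$ tends to
$\mathrm{e}^{s^2/2}$. For the median, the lower quartile and the lowest
decile, the factors $2$, $4$ and $10$ thus become $1$, $1.26$ and $2.27$.

By (a) and (b), $k_n$ is the smallest $k$ needing no correction. The next
theorem compares it with rules depending on all the $U_i$. Call a Borel set
$R\subseteq{]0,1]^n}$ a \emph{rule} if it is permutation invariant and
contains, with any point, all coordinatewise smaller points of $]0,1]^n$.
Such are the rejection regions $\{F\le\alpha\}$ of increasing symmetric
summaries $F$.

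\begin{thm}\label{thm:best}
Let $\alpha\in{]0,\frac12]}$, and let $R$ be a rule containing
$(\alpha,\ldots,\alpha)$. Then the following are equivalent:

(i) $\PP((U_1,\ldots,U_n)\in R)\le\alpha$ in every convex Gaussian model.

(ii) $R\subseteq\{u:u_{k_n:n}\le\alpha\}$.
\end{thm}

So among these rules the median has the largest valid rejection region, and
hence the largest power against every alternative. In particular, for
$n\ge2$, the uncorrected arithmetic, geometric and harmonic means and the
Simes combination are each invalid in some convex Gaussian model.

The remaining results remove Gaussian assumptions. First, the law of the
data matters little.

\begin{prop}\label{prop:logconcave}
In the definition of a convex Gaussian model, allow $X$ to have any
log-concave law. Then, for all $n$ and $\alpha\in[0,\frac12]$,
\[
 \PP(U_{k_n:n}\le\alpha)\le1-\sqrt{1-2\alpha}.
\]
\end{prop}

For $\alpha=0.05$ the bound is $0.0513$, to four decimals.

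Next, let the data $X=(X_1,\ldots,X_m)$ and the randomization
$Z=(Z_0,Z_1,\ldots,Z_m)$ consist of $2m+1$ independent components, in
arbitrary measurable spaces. Let $U=u(X,Z)$ be $[0,1]$-valued, and let
$U_1,U_2,\ldots$ be obtained from $X$ and independent copies of $Z$.

\begin{thm}\label{thm:groups}
For every $d$ there is a constant $c_d$ with the following property. Let
$Y_j=\phi_j(X_j,Z_j)$ be centred $\R^d$-valued variables with
$|Y_j|\le\tau\le\frac12$, such that $S:=\sum_{j=1}^mY_j$ has identity
covariance. For $\alpha\in[0,1]$ and a convex Borel set $C\subseteq\R^d$, put
\[
 \alpha_0:=\PP(S\notin C),\quad \kappa:=\PP(U\le\alpha,\ S\in C),\quad
 \delta:=c_d\,\tau\log\tfrac1\tau+6\sqrt\kappa .
\]
Then, for all $n$ and all $k\le\frac{n+1}2$,
\begin{equation}\label{eq:finite}
 \PP(U_{k:n}\le\alpha)\le g_{n,k}\big(1\wedge(\alpha_0+\delta)\big)+\delta .
\end{equation}
If $\alpha_0+\delta\le\frac12$, then
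$\PP(U_{k_n:n}\le\alpha)\le\alpha_0+2\delta$ for all $n$.
\end{thm}

Note that $\delta$ is determined by a single run. Nothing is assumed about
the dependence between runs, and the conditional covariance of $S$ given $X$
may be singular.

Finally, any joint central limit theorem for finitely many runs suffices.

\begin{prop}\label{prop:limit}
Let $\alpha\in{]0,\frac12[}$. For each $m$, let $U^m_1,U^m_2,\ldots$ be
conditionally i.i.d., with $\limsup_m\PP(U^m_1\le\alpha)\le\alpha$. Suppose
that there are Gaussian vectors $X^m,W^m_i$ as in
Subsection~\ref{sub:models} and convex Borel sets $C_m$, in dimensions which
may depend on $m$, such that for every fixed $r$
\[
 \PP(U_i^m>\alpha\text{ for }i\le r)
 -\PP\big((X^m,W^m_i)\in C_m\text{ for }i\le r\big)\to0 .
\]
Then $\limsup_m\sup_n\PP(U^m_{k_n:n}\le\alpha)\le\alpha$.
\end{prop}

\section{Examples}
\subsection{Grouped data}\label{ex:groups}

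Consider the setting of \cite[Example 2.1]{Mattner}. There are $m$
independent groups $X_j=(X_{j1},\ldots,X_{jN_j})$, and under the hypothesis
all observations have the same law $P$ on a space $\cX$. Let $Z_j$ be
uniform on $\{1,\ldots,N_j\}$. One run applies a statistic $U^{(m)}$ to the
sample $(X_{jZ_j})_{j\le m}$, which has law $P^{\otimes m}$ whatever the
dependence within groups. Fix $\alpha\in{]0,\frac12[}$, assume
$\limsup_m\PP(U^{(m)}\le\alpha)\le\alpha$, and write
\[
 S_m:=m^{-1/2}\sum_{j=1}^m\phi(X_{jZ_j})
\]
for a \emph{score} $\phi$, meaning a bounded measurable map from $\cX$ to
some $\R^d$ with mean zero and identity covariance under $P$.

If the test accepts exactly when $S_m$ lies in a convex set, as does
Pearson's test of a simple multinomial hypothesis, then
Theorem~\ref{thm:groups} applies with $\kappa=0$. The level of the median
then exceeds that of a single run by at most $O(m^{-1/2}\log m)$.

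More generally, suppose that for each $\epsilon>0$ there are a score and
convex sets $C_m$ such that the events $\{U^{(m)}\le\alpha\}$ and
$\{S_m\notin C_m\}$ eventually differ by probability at most $\epsilon$.
Letting $m\to\infty$ and then $\epsilon\to0$ in Theorem~\ref{thm:groups}
gives
\begin{equation}\label{eq:uniform}
 \limsup_{m\to\infty}\ \sup\ \PP(U_{k_n:n}\le\alpha)\le\alpha,
\end{equation}
where the supremum is over all $n$, all group sizes, and all joint laws of
the groups with marginals $P$. For fixed $n$ and $k\le\frac{n+1}2$, the
corresponding bound for $U_{k:n}$ is $g_{n,k}(\alpha)$.

The condition is easy to check. Let the test reject if $T_m>t_m$, where
$t_m\to t$ in probability and $T_m$ has a limit law with no atom at $t$.
It then suffices that for each $\epsilon>0$ there are a score and a convex
function $\psi$ with $\limsup_m\PP(|T_m-\psi(S_m)|>\epsilon)\le\epsilon$;
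take $C_m=\{\psi\le t\}$. This follows from standard expansions for
\begin{itemize}
\item Wald, score and likelihood ratio statistics in regular models, by
truncating the influence functions in the approximating quadratic form;
\item Kolmogorov--Smirnov statistics, by restricting the supremum to a grid;
\item Cram\'er--von Mises statistics and degenerate $U$-statistics with a
square integrable positive semidefinite kernel, by keeping finitely many
terms of the spectral expansion and truncating the eigenfunctions.
\end{itemize}

Proposition~\ref{prop:limit} also covers tests rejecting when the maximum of
$d_m$ standardized sums exceeds a constant depending on $m$, provided the
summands are uniformly bounded and $(\log d_m)^7=o(m)$. Acceptance in $r$
runs means that a sum of independent vectors in $\R^{rd_m}$ lies in a
rectangle, so \cite[Proposition 2.1]{CCK} supplies the required Gaussian
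approximation.

Theorems~\ref{thm:order} and~\ref{thm:best} stay sharp in this example,
already for groups of size two. Standard normal pairs with correlation
$2\rho-1$ yield the model~\eqref{eq:zmodel} in the limit. Pairs
$((A,B,W),(A,B,-W))$ with $A,B,W$ independent standard normal yield the
model used in the proof of Theorem~\ref{thm:best}.

\subsection{The choice of $k$}

In the $z$-model with $\rho>0$, consider the alternatives that $\xi$ has
mean $-\vartheta<0$. The most powerful test of level
$\alpha=\Phi(-z)<\frac12$ rejects if $\xi\le-z$. Let $n\to\infty$ and
$\frac kn\to\Phi(-s)$ with $s\ge0$. By Proposition~\ref{prop:g}(c), the test
$g_{n,k}(U_{k:n})\le\alpha$ rejects in the limit if
\[
 \sqrt\rho\,\xi-s\sqrt{1-\rho}\le-\sqrt{z^2+s^2}.
\]
Writing $s=z\sinh a$ and $\rho=\cosh^{-2}b$ with $a,b\ge0$, this becomes
\[
 \xi\le-z\cosh(a-b).
\]
Hence the choice
\[
 \frac kn=\Phi\Big(-z\sqrt{\tfrac{1-\rho}{\rho}}\Big)
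\]
reproduces the most powerful test. A wrong guess of $\rho$ costs power but
not validity. The median is the choice which loses nothing when all runs
agree, that is, for $\rho=1$.

For example, let $\alpha=0.05$ and $\rho=\frac12$, and let a single run have
power $0.50$. For large $n$, twice the median has power $0.33$, the median
has power $0.50$, and the optimal $k$ gives power $0.75$.

For groups of size $N$ with an unknown nonnegative intraclass correlation,
$\rho$ ranges over $[\frac1N,1]$. The largest value of $\cosh(a-b)$ is then
minimized by $s=z\big((\sqrt N-1)/2\big)^{1/2}$. For pairs and
$\alpha=0.05$ this gives $\frac kn\approx0.23$, and the critical value for
$\xi$ is within $10\%$ of the optimal one for all these $\rho$.

\subsection{Hardy--Weinberg equilibrium and primate associations}

As recounted in \cite[Example 2.3]{Mattner}, Li and Graubard \cite{LG}
tested for Hardy--Weinberg equilibrium on ten subsamples with one person per
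household. Consider the simpler design of independent households, and a
locus with two alleles of positive frequency. Pearson's statistic is then
$S_m^2+o_P(1)$ for a real-valued score. By~\eqref{eq:uniform}, rejecting
when at least six of the ten subsamples reject is asymptotically valid,
however the members of a household are related.

In the primate study of \cite[Example 2.2]{Mattner}, a median of $0.03$ was
reported as $0.06$. For a test covered by our results it would stay $0.03$.
The test statistic is not specified in \cite{Mattner}, so we make no claim
about that particular analysis.

\subsection{Two assumptions that cannot be dropped}

Convexity is needed. For $\alpha\le\frac12<t<1$, let the $i$-th run reject
if $\Phi(\xi)\le\alpha/t$ and $\Phi(\eta_i)\le t$, which is essentially
Mattner's extremal kernel. The majority then rejects with probability
tending to $\alpha/t$ as $n\to\infty$, and this can be close to $2\alpha$.

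Conditional independence cannot be weakened to exchangeability, even for
jointly Gaussian runs and convex tests. Let $G_i:=L\cos(\Theta+2\pi i/3)$
for $i=1,2,3$, where $L,\Theta$ are the polar coordinates of a standard
normal vector in the plane. These are exchangeable standard normal
variables. Let the $i$-th run reject for large values of $\xi+\sigma|G_i|$.
For $\Theta\in[0,\frac\pi6]$ the median of the $|G_i|$ is
$L\cos(\frac\pi3-\Theta)$, so by symmetry its mean is
\[
 \tfrac{3(\sqrt3-1)}{\pi}\,\EE L\;>\;\tfrac2\pi\,\EE L\;=\;\EE|G_1| .
\]
For square integrable $Y$ independent of $\xi$ we have
$\PP(\xi+\sigma Y>t)=\Phi(-t)+\sigma\Phi'(t)\EE Y+O(\sigma^2)$, uniformly in
$t$. So at any given level in $]0,1[$, the majority rejects more often than
a single run if $\sigma>0$ is small.

\section{Auxiliary results and proofs}\label{sec:proofs}

Put
\[
 h(p):=h_{n,k}(p):=\mathrm{B}_{n,p}(\{k,\ldots,n\})
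 =\PP\big(\Phi(\eta_{k:n})<p\big).
\]
If the $U_i$ are i.i.d.\ given $X$ and $p(X):=\PP(U_1\le\alpha\mid X)$, then
\begin{equation}\label{eq:binom}
 \PP(U_{k:n}\le\alpha)=\EE\,h(p(X)).
\end{equation}
We have $h'(p)=n\,\mathrm{b}_{n-1,p}(k-1)$, and $r(v):=h'(\Phi(v))$ is the
density of $\eta_{k:n}$ with respect to $\Nor_1$. We also use repeatedly
that $u_{k:n}\ge u_{k:n'}$ for $n\le n'$.

\begin{lem}\label{lem:order}
If $k<\frac{n+1}2$, then $\EE\eta_{k:n}<0$. If $n=2k-1$, then $\eta_{k:n}$
is symmetric and $|\eta_{k:n}|$ is stochastically at most $|\eta|$.
\end{lem}
\begin{proof}
In the first case, $\EE\eta_{k:n}<\EE\eta_{n+1-k:n}=-\EE\eta_{k:n}$. In the
second, $r(v)$ is proportional to $(\Phi(v)\Phi(-v))^{k-1}$, which is even
and decreasing in $|v|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
The variable in~\eqref{eq:g} has a strictly positive density, and its law
is weakly continuous in $\rho$. So the probability in~\eqref{eq:g} is
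jointly continuous in $(\rho,\alpha)$, and increases strictly from $0$ to
$1$ in $\alpha$. This gives the first claim. Taking $\rho=1$ shows that
$g_{n,k}(\alpha)\ge\alpha$.

(a) Since $n\le2k-1$, we may replace $\eta_{k:n}$ by $M:=\eta_{k:2k-1}$ for
an upper bound. Let $z\ge0$. The function
$J(t):=\PP(|\sqrt\rho\,\xi+\sqrt{1-\rho}\,t|\ge z)$ is even and increasing
in $|t|$. By Lemma~\ref{lem:order},
\[
 \PP\big(\sqrt\rho\,\xi+\sqrt{1-\rho}\,M\le-z\big)
 =\tfrac12\EE J(|M|)\le\tfrac12\EE J(|\eta|)=\Phi(-z).
\]

(b) With $\rho=(1+b^2)^{-1}$ and $b\ge0$, the probability in~\eqref{eq:g} is
$\EE\,\Phi\big(\Phi^{-1}(\alpha)\sqrt{1+b^2}-b\,\eta_{k:n}\big)$. At $b=0$
this has the value $\alpha$ and, by Lemma~\ref{lem:order}, a strictly
positive derivative.

(c) For $t<z$, the Cauchy--Schwarz inequality and its equality case give
\[
 \max_{\rho\in[0,1]}\PP\big(\sqrt\rho\,\xi-t\sqrt{1-\rho}\le-z\big)
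 =\Phi\big(-\sqrt{z^2-(t\vee0)^2}\big).
\]
Since $\eta_{k:n}\to-s$ in probability, $g_{n,k}(\Phi(-z))$ lies, up to
$o(1)$, between the values of this expression at $t=s-\epsilon$ and
$t=s+\epsilon$. Let $\epsilon\to0$.
\end{proof}

Ehrhard's inequality \cite{Ehrhard} states that
\[
 \Phi^{-1}\big(\Nor_d(\lambda A+(1-\lambda)B)\big)\ge
 \lambda\Phi^{-1}(\Nor_d(A))+(1-\lambda)\Phi^{-1}(\Nor_d(B))
\]
for $\lambda\in{]0,1[}$ and convex sets $A,B\subseteq\R^d$ of strictly
positive measure. We need it in the following form, which is Ehrhard's
symmetrization.

\begin{lem}\label{lem:Ehrhard}
Let $K\subseteq\R^a\times\R^d$ be a convex Borel set, with sections
$K_v:=\{w:(v,w)\in K\}$. Then
$\{(v,y)\in\R^a\times\R:\Nor_d(K_v)\ge\Phi(y)\}$ is a convex Borel set.
\end{lem}
\begin{proof}
Measurability follows from Fubini's theorem. For convexity, apply Ehrhard's
inequality to the inclusion
$\lambda K_v+(1-\lambda)K_{v'}\subseteq K_{\lambda v+(1-\lambda)v'}$.
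\end{proof}

Call $D\subseteq\R^2$ \emph{monotone} if $(v,y)\in D$, $v'\ge v$ and
$y'\le y$ imply $(v',y')\in D$.

\begin{lem}\label{lem:chord}
Let $1<k<n$. Let $\zeta$ be a real random variable with a Lebesgue density,
independent of $\eta$ and the $\eta_i$, and put
\[
 \alpha(D):=\PP((\eta,\zeta)\notin D),\qquad
 \beta(D):=\PP((\eta_{k:n},\zeta)\notin D).
\]
Let $g:[0,1]\to[0,1]$ be continuous and increasing. If
$\beta(D)\le g(\alpha(D))$ holds for all half-planes
$D=\{(v,y):y\le a+bv\}$ with $a\in\R$ and $b\ge0$, then it holds for all
monotone convex Borel sets $D$.
\end{lem}
\begin{proof}
Apart from the empty set and the plane, a monotone convex set is, up to a
Lebesgue null set, a countable intersection of monotone closed half-planes.
The empty set, the plane and the vertical half-planes $\{v\ge v_0\}$ are
almost everywhere limits of half-planes as in the assumption. Both laws
involved are absolutely continuous, and $g$ is continuous. So it suffices
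to treat $D=\{(v,y):y\le\psi(v)\}$ with $\psi:\R\to\R$ increasing and
concave. Write $\alpha,\beta$ for $\alpha(D),\beta(D)$, and
$G(y):=\PP(\zeta>y)$.

As $1<k<n$, the density $r$ is continuous, first strictly increasing and
then strictly decreasing, and it vanishes at $\pm\infty$. For
$0<\lambda<\max r$, the set $I_\lambda:=\{r\ge\lambda\}$ is therefore a
nondegenerate compact interval whose endpoints are continuous in $\lambda$.
Let $L_\lambda$ be the affine function agreeing with $\psi$ at these
endpoints. Its slope is nonnegative. Let $\alpha_\lambda,\beta_\lambda$
belong to the half-plane $\{y\le L_\lambda(v)\}$. By concavity,
$L_\lambda\le\psi$ on $I_\lambda$ and $L_\lambda\ge\psi$ elsewhere. Hence
\[
 (r(v)-\lambda)\big(G(\psi(v))-G(L_\lambda(v))\big)\le0
 \qquad\text{for all }v\in\R .
\]
Integration with respect to $\Nor_1$ yields
\begin{equation}\label{eq:lagrange}
 \beta\le\beta_\lambda+\lambda(\alpha-\alpha_\lambda)
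 \le g(\alpha_\lambda)+\lambda(\alpha-\alpha_\lambda).
\end{equation}
If $\alpha_\lambda=\alpha$ for some $\lambda$, we are done. Otherwise
$\alpha_\lambda-\alpha$ has constant sign, being continuous in $\lambda$.
If it is negative, then~\eqref{eq:lagrange} gives
$\beta\le g(\alpha)+\lambda$, and we let $\lambda\to0$. If it is positive,
then~\eqref{eq:lagrange} gives $\beta\le g(\alpha_\lambda)$. Here
$\alpha_\lambda\le\alpha+\Nor_1(I_\lambda)$, because $L_\lambda\ge\psi$ off
$I_\lambda$, and we let $\lambda\to\max r$.
\end{proof}

\begin{lem}\label{lem:main}
Let $X,W$ be independent Gaussian vectors, let $C$ be a convex Borel set,
and put $p(x):=\PP((x,W)\notin C)$. Then
\[
 \EE\,h_{n,k}(p(X))\le g_{n,k}\big(\EE\,p(X)\big).
\]
\end{lem}
\begin{proof}
Put $\alpha:=\EE p(X)$. If $k=n$, the left side is at most $\alpha$, which
is the value at $\rho=1$ in~\eqref{eq:g}. If $k=1$, it is at most
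$1-(1-\alpha)^n$ by Jensen's inequality, which is the value at $\rho=0$. So
let $1<k<n$.

Affine preimages of convex sets are convex, so we may take $X$ and $W$
standard normal. Lemma~\ref{lem:Ehrhard}, applied to $C$, shows that
\[
 E:=\{(v,x):p(x)\le\Phi(v)\}
\]
is a convex Borel set. Let $H(v):=\PP(p(X)\le\Phi(v))$ be the measure of its
section at $v$. Lemma~\ref{lem:Ehrhard}, now applied to $E$, shows that
\[
 D:=\{(v,y):\Phi(y)\le H(v)\}
\]
is convex, and $D$ is monotone since $H$ is increasing. With $\zeta:=\xi$ in
Lemma~\ref{lem:chord}, we have $\PP((v,\zeta)\notin D)=\PP(\Phi(v)<p(X))$
for every $v$. Therefore
\begin{equation}\label{eq:alphabeta}
 \alpha(D)=\EE\,p(X),\qquad\beta(D)=\EE\,h(p(X)).
\end{equation}
For the half-plane $D'=\{y\le a+bv\}$ and $\rho:=(1+b^2)^{-1}$, we have
$\alpha(D')=\Phi(-a\sqrt\rho)$ and
\[
 \beta(D')=\PP\big(-\sqrt\rho\,\xi+\sqrt{1-\rho}\,\eta_{k:n}<-a\sqrt\rho\big)
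 \le g_{n,k}(\alpha(D')).
\]
So Lemma~\ref{lem:chord} applies with $g=g_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
In a convex Gaussian model, \eqref{eq:binom} and Lemma~\ref{lem:main} with
$C=\{u>t\}$ give $\PP(U_{k:n}\le t)\le g_{n,k}(t)$ for all $t\in[0,1]$. If
(ii) holds, then
\[
 \PP(f(U_{k:n})\le\alpha)\le\PP\big(U_{k:n}\le g_{n,k}^{-1}(\alpha)\big)
 \le\alpha .
\]
Conversely, assume (i) and let $t\in[0,1]$. In the $z$-model attaining
$g_{n,k}(t)$,
\[
 g_{n,k}(t)=\PP(U_{k:n}\le t)\le\PP\big(f(U_{k:n})\le f(t)\big)\le f(t).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}]
That (ii) implies (i) follows from Theorem~\ref{thm:order} and
Proposition~\ref{prop:g}(a).

Suppose that (ii) fails. If $n=1$, then $R$ contains $]0,b]$ for some
$b>\alpha$, and a uniform $U_1$ violates (i). So let $n\ge2$ and
$j:=\lfloor n/2\rfloor$. Some point of $R$ has at least $n-j$ coordinates
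exceeding $\alpha$. Since $R$ is a rule, there are $0<a<\alpha<b<1$ such that
$R$ contains every point of $]0,b]^n$ with at least $j$ coordinates at most
$a$.

Choose reals $c<c'$ with $\Phi(c')<a\wedge(b-\alpha)$. Let
$A,B,W_1,W_2,\ldots$ be independent standard normal, with data $X=(A,B)$.
For $\sigma\ge0$, put
\begin{align*}
 p(\sigma)&:=\PP(B+\sigma W_1\le c)=\Phi\big(c/\sqrt{1+\sigma^2}\big),\\
 q(\sigma)&:=\PP(B\le c',\ B+\sigma W_{j:n}\le c)
 =\EE\,\Phi\big(c'\wedge(c-\sigma W_{j:n})\big).
\end{align*}
Then $p(0)=q(0)=\Phi(c)$ and $p'(0)=0$. By dominated convergence and
Lemma~\ref{lem:order}, $q'(0)=-\Phi'(c)\,\EE W_{j:n}>0$. Fix $\sigma>0$ so
small that $p:=p(\sigma)$ and $q:=q(\sigma)$ satisfy $p<q$ and $p<a$. Define
$t$ by $p+(1-p)\Phi(t)=\alpha$, and let
\[
 U_i:=\begin{cases}
 a&\text{if }B+\sigma W_i\le c,\\
 \alpha&\text{otherwise, if }A\le t,\\
 b&\text{otherwise, if }B\le c',\\
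 1&\text{otherwise.}
 \end{cases}
\]
Every acceptance region is empty or an intersection of at most three
half-spaces. Moreover $\PP(U_i\le a)=p<a$, $\PP(U_i\le\alpha)=\alpha$, and
$\PP(U_i\le b)\le\alpha+\Phi(c')<b$. So this is a convex Gaussian model.

If $A\le t$, then all $U_i\le\alpha$. On the event defining $q$, which is
independent of $A$, all $U_i\le b$ and at least $j$ of them equal $a$. In
both cases $(U_1,\ldots,U_n)\in R$. Hence
\[
 \PP((U_1,\ldots,U_n)\in R)\ge q+(1-q)\Phi(t)>p+(1-p)\Phi(t)=\alpha,
\]
and (i) fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logconcave}]
Adding one run if $n$ is even, we may assume $n=2k-1$ with $k=k_n$. The case
$n=1$ is trivial, so let $n\ge3$. Put $g(t):=1-\sqrt{(1-2t)\vee0}$, so that
$g(t)\ge t$ on $[0,1]$.

Define $p$, $E$ and $H$ as in Lemma~\ref{lem:main} and its proof, with
$C=\{u>\alpha\}$. The convexity of $E$ used only that $W$ is Gaussian. Since
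the law of $X$ is log-concave \cite{Prekopa}, so is the function $H$. Thus
$D:=\{(v,y):\mathrm{e}^y\le H(v)\}$ is convex and monotone. If $-\zeta$ is
standard exponential, then~\eqref{eq:alphabeta} holds again. By
Lemma~\ref{lem:chord}, it remains to prove $\beta'\le g(\alpha')$ for the
values $\alpha',\beta'$ of a half-plane $\{y\le a+bv\}$. We may assume
$\alpha'<\frac12$.

For $t\ge0$ put
$J(t):=\frac12\big((1-\mathrm{e}^{a+t})_++(1-\mathrm{e}^{a-t})_+\big)$. Then
$\alpha'=\EE J(b|\eta|)$ and $\beta'=\EE J(b|\eta_{k:n}|)$. If $a\ge0$, then
$J$ is increasing, and Lemma~\ref{lem:order} gives $\beta'\le\alpha'$. If
$a<0$, put $q:=1-\mathrm{e}^a$. Then $J$ decreases from $q$ to $q-q^2/2$ on
$[0,-a]$ and increases afterwards. Hence $\alpha'\ge q-q^2/2$, that is,
$q\le g(\alpha')$. Also $J(t)\le J(t')+q^2/2$ for $t\le t'$. By
Lemma~\ref{lem:order},
\[
 \beta'\le\alpha'+q^2/2\le\alpha'+g(\alpha')^2/2=g(\alpha').\qedhere
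\]
\end{proof}

For Theorem~\ref{thm:groups} we recall three facts. Let $F^t$ denote the set
of points within distance $t$ of $F\subseteq\R^d$, and let $\pi$ be the
Prokhorov distance. Thus $\pi(\mu,\nu)\le\epsilon$ implies
$\mu(F)\le\nu(F^\epsilon)+\epsilon$ for all Borel sets $F$. The letter $c$
now denotes varying constants depending only on $d$.
\begin{itemize}
\item[(F1)] If $\pi(\mu,\nu)\le\epsilon$, then $\mu$ and $\nu$ have a
coupling $(A,A')$ with $\PP(|A-A'|>\epsilon)\le\epsilon$ \cite{Strassen}.
\item[(F2)] A sum of independent centred vectors in $\R^d$, each of norm at
most $\tau$, is within Prokhorov distance $c\,\tau(1+|\log\tau|)$ of the
centred normal law with the same, possibly singular, covariance
\cite[Theorem 1.1]{Zaitsev}.
\item[(F3)] For convex $C$ and $t>0$, $\Nor_d((\partial C)^t)\le c\,t$
\cite[Section 3]{BR}.
\end{itemize}

\begin{lem}\label{lem:approx}
In the setting of Theorem~\ref{thm:groups}, put $A:=\EE(S\mid X)$,
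$V(X):=\mathrm{Cov}(S\mid X)$ and $V:=\EE V(X)$. With
$\epsilon:=c\,\tau\log\frac1\tau$ for a suitable $c$, we have
\[
 \pi(\cL(S),\Nor_d)\le\epsilon,\qquad
 \pi\big(\cL(A),\Nor(0,I-V)\big)\le\epsilon,
\]
and, with probability at least $1-\epsilon$,
\[
 \pi\big(\cL(S-A\mid X),\Nor(0,V)\big)\le\epsilon .
\]
\end{lem}
\begin{proof}
The vector $A=\sum_j\EE(Y_j\mid X_j)$ has covariance $I-V$, so (F2) gives
the first two claims. Given $X$, the vector $S-A$ is a sum of independent
centred vectors of norm at most $2\tau$. So (F2) also gives the third claim
with $V(X)$ in place of $V$, and it remains to compare these two matrices.

Put $\ell:=\log\frac1\tau$ and $\theta:=\tau\sqrt\ell$. Use an orthonormal
basis $e_1,\ldots,e_d$ with $Ve_a=v_ae_a$. We have $V(X)=\sum_jV_j$ with
independent positive semidefinite matrices
$V_j:=\mathrm{Cov}(Y_j\mid X_j)$ of trace at most $\tau^2$. Their entries
satisfy $|(V_j)_{ab}|\le\tau^2$ and $(V_j)_{ab}^2\le\tau^2(V_j)_{aa}$. Thus
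the entry $\Delta_{ab}$ of $\Delta:=V(X)-V$ is a sum of independent centred
variables bounded by $2\tau^2$, with total variance at most $\tau^2v_a$. By
Bernstein's inequality, with probability at least $1-2d^2\tau$,
\[
 |\Delta_{ab}|\le\sqrt{2\tau^2v_a\ell}+\tfrac43\tau^2\ell
 \le2\theta(\sqrt{v_a}+\theta)\qquad\text{for all }a,b .
\]
On this event, let $Q:=V(X)^{1/2}$ and
$w_a:=(Q-V^{1/2})e_a=(Q-\sqrt{v_a}\,I)e_a$. If $\sqrt{v_a}\ge\theta$, then
the identity $(Q+\sqrt{v_a}\,I)w_a=\Delta e_a$ gives
\[
 |w_a|\le|\Delta e_a|/\sqrt{v_a}\le4\sqrt d\,\theta .
\]
Otherwise $|w_a|\le\sqrt{v_a+\Delta_{aa}}+\sqrt{v_a}\le4\theta$. So the
operator norm of $Q-V^{1/2}$ is at most $4d\theta$. A standard normal vector
$W$ satisfies $|W|\le\sqrt{2d\ell}$ with probability at least $1-2d\tau$.
Coupling $QW$ with $V^{1/2}W$ therefore yields
$\pi(\Nor(0,V(X)),\Nor(0,V))\le c\,\tau\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
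Take $A$, $V$ and $\epsilon$ from Lemma~\ref{lem:approx}, and put
$\omega:=\epsilon+\sqrt\kappa$. We will choose $c_d$ so that
$\delta\ge6\omega$, and may thus assume $4\omega<1$. We may also assume
$C\ne\emptyset$. Let $F:=\R^d\setminus C$. The complement of $F^{2\epsilon}$
is convex. For a standard normal vector $W$, put
\[
 q(a):=\PP\big(a+V^{1/2}W\in F^{2\epsilon}\big).
\]
By (F1), on an extended probability space there is $A'$ with law
$\Nor(0,I-V)$ and $\PP(|A-A'|>\epsilon)\le\epsilon$. The conditional
rejection probability of one run satisfies
\[
 p(X)\le\PP(S\in F\mid X)+\PP(U\le\alpha,\ S\in C\mid X).
\]
By Lemma~\ref{lem:approx}, the first term is at most $q(A')+\epsilon$
outside an event of probability $2\epsilon$. By Markov's inequality, the
second is at most $\sqrt\kappa$ outside an event of probability
$\sqrt\kappa$. Setting $h:=1$ on $[1,\infty[$, we get from~\eqref{eq:binom}
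\begin{equation}\label{eq:step}
 \PP(U_{k:n}\le\alpha)\le\EE\,h\big(q(A')+\omega\big)+2\omega .
\end{equation}

The slope of $h$ is not bounded uniformly in $n$, so we absorb $\omega$ into
the convex set. Put $\tilde q:=q+4\omega(1-q)$. We claim that
\begin{equation}\label{eq:absorb}
 h(q+\omega)\le h(\tilde q)+4\omega .
\end{equation}
Where $q\le\frac34$, this holds because $\tilde q\ge q+\omega$. For
$p\in[\frac34,1]$, the assumption $k-1\le\frac{n-1}2$ and Hoeffding's
inequality give $h'(p)\le n\mathrm{e}^{-(n-1)/8}\le4$. Since
$\tilde q\ge q$, this proves~\eqref{eq:absorb} where $q>\frac34$.

Now $\tilde q(a)$ is the probability that $(a,W,\eta)$ lies outside the
convex set
\[
 \big\{(a,w,y):a+V^{1/2}w\notin F^{2\epsilon},\ y>\Phi^{-1}(4\omega)\big\}.
\]
So Lemma~\ref{lem:main} gives
$\EE h(\tilde q(A'))\le g_{n,k}(\EE\tilde q(A'))$. Since $A'+V^{1/2}W$ has
law $\Nor_d$ for $W$ independent of $A'$, we have
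$\EE\tilde q(A')\le\Nor_d(F^{2\epsilon})+4\omega$. Finally,
$C^\epsilon\cap F^{2\epsilon}\subseteq(\partial C)^{2\epsilon}$, so
Lemma~\ref{lem:approx} and (F3) yield
\[
 \Nor_d(F^{2\epsilon})\le1-\Nor_d(C^\epsilon)
 +\Nor_d\big((\partial C)^{2\epsilon}\big)\le\alpha_0+c\,\epsilon .
\]
Together with~\eqref{eq:step} and~\eqref{eq:absorb}, this
proves~\eqref{eq:finite}, provided $c_d$ is so large that
$\delta\ge c\,\epsilon+6\omega$. The last claim follows from
$U_{k_n:n}\ge U_{k_n:2k_n-1}$ and Proposition~\ref{prop:g}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $p_m$ and $\tilde p_m$ be the conditional rejection probabilities of one
run in the given model and in the Gaussian one. The assumption says that
$\EE(1-p_m)^r-\EE(1-\tilde p_m)^r\to0$ for every $r$. Choose a subsequence
of $m$ and numbers $n(m)$ realizing the limit superior in the claim, such
that $n(m)$ is constant or tends to infinity and $p_m$ converges in law to
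some $p$. Then $\EE p\le\alpha$, and $\tilde p_m$ has the same limit law by
the method of moments. Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:limitlaw}
 \EE\,h_{n,k}(p)\le g_{n,k}(\alpha)\qquad\text{for all }k\le n .
\end{equation}
If $n(m)$ is constant, the claim follows from Proposition~\ref{prop:g}(a).

Let now $n(m)\to\infty$, and write $\alpha=\Phi(-z)$. For
$\gamma<\frac12$, the functions $h_{n,k_n}$ tend to zero uniformly on
$[0,\gamma]$. So the limit superior in the claim is at most
$\PP(p\ge\gamma)$ for every $\gamma<\frac12$, and hence at most
$\PP(p\ge\frac12)$. For $0<s<z$, let $n\to\infty$ and $\frac kn\to\Phi(-s)$
in~\eqref{eq:limitlaw}. Then $h_{n,k}\to1$ on $[\frac12,1]$, and
Proposition~\ref{prop:g}(c) gives
\[
 \PP(p\ge\tfrac12)\le\Phi\big(-\sqrt{z^2-s^2}\big).
\]
Letting $s\to0$ completes the proof.
\end{proof}

\end{document}
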